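\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\prf}{\noindent\textbf{Proof: }}
\newcommand{\eop}{\hfill\dag\medskip}

\title[Shelah's dichotomy without the weak continuum hypothesis]{Shelah's Dichotomy for Stable Atomic Classes without the Weak Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

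\begin{document}

\begin{abstract}
Shelah showed from $2^{\aleph_0}<2^{\aleph_1}$ that an atomic class with an uncountable model is either $\omega$-stable or has $2^{\aleph_1}$ models of size $\aleph_1$. We prove this dichotomy in ZFC for every class in which each single formula has only countably many types. In particular, it holds for the atomic models of any countable stable theory. With no stability assumption, we show that such a class with fewer than $2^{\aleph_1}$ models of size $\aleph_1$ has a model containing an uncountable set whose two-element subsets all have the same type. The main tool is an amalgamation along a morass that decides the type of a pair of tuples at a predictable finite stage.
\end{abstract}

\maketitle

\section{Introduction}

The classification theory of Abstract Elementary Classes (AECs) has relied on two kinds of extra set theory, and both are discussed in Boney's paper \cite{boney}. The first is large cardinals. Boney used them to obtain tameness, and with it Shelah's Eventual Categoricity Conjecture for successors. Shelah and Vasey \cite{shva} removed the restriction to successors, and a recent preprint \cite{openai} gives a proof of the conjecture in ZFC.

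The second is the weak continuum hypothesis, which is used to extract structure from an assumption about small models. It enters at the very first step of the theory of $L_{\omega_1,\omega}$. The models of a complete sentence of this logic can be identified with the atomic models of a countable first-order theory \cite[Chapter 6]{baldwin}, and we call such a class an \emph{atomic class}. We say that an atomic class has \emph{few models} iff it has at least one, but fewer than $2^{\aleph_1}$, models of size $\aleph_1$ up to isomorphism.

\begin{theorem}[Shelah \cite{sh87a}; see {\cite[Chapter 18]{baldwin}}]\label{shelah}
Suppose $2^{\aleph_0}<2^{\aleph_1}$. Every atomic class with few models is $\omega$-stable.
\end{theorem}

For $L(Q)$, the hypothesis cannot be dropped: Shelah \cite[\S6]{sh88} found a sentence that is not $\omega$-stable but is $\aleph_1$-categorical under $MA_{\aleph_1}$. For $L_{\omega_1,\omega}$, a series of papers has derived consequences of $\omega$-stability from few models in ZFC. Baldwin, Laskowski, and Shelah showed that pseudo-minimal types are dense \cite{bls16} and that an analogue of $U$-rank is ordinal valued \cite{bls25}. Laskowski and Shelah \cite{lash} showed that the class is pcl-small, meaning that each model realizes only countably many types over the pseudo-closure of a finite set. The paper \cite{bls24} reaches $\omega$-stability itself, but it assumes $\aleph_1$-categoricity and a model of size $(2^{\aleph_0})^+$.

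We reach $\omega$-stability from few models for all stable classes. Here \emph{stable} means that each formula, taken by itself, has only countably many types over a countable model (Definition \ref{stabledef}). This is a necessary condition for $\omega$-stability, and it is automatic when the underlying first-order theory is stable.

\begin{theorem}\label{main}
(ZFC) Let $K$ be a stable atomic class with an uncountable model. Then $K$ is $\omega$-stable or has $2^{\aleph_1}$ models of size $\aleph_1$.
\end{theorem}

Thus, in a class with few models, any failure of $\omega$-stability is witnessed by a single formula. Example \ref{torsors} is a stable class that is pcl-small and ranked but not $\omega$-stable, so the conclusions of \cite{bls25} and \cite{lash} do not suffice for the theorem. We fall short of removing the cardinal arithmetic from Theorem \ref{shelah} altogether, since we do not settle the unstable case. What we can show for all classes is a Ramsey property.

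\begin{theorem}\label{ramsey}
(ZFC) Let $K$ be an atomic class with few models. Then some model in $K$ has an uncountable subset whose two-element subsets, suitably enumerated, all have the same type.
\end{theorem}

Both proofs compare speeds. We build models along a simplified $(\omega,1)$-morass, which assigns to ordinals $\delta\neq\delta'$ the finite stage $\Delta(\delta,\delta')$ at which they come apart. We arrange that, for \emph{any} tuples $a_\delta$ and $a_{\delta'}$ chosen from a suitable stationary family, the type of $a_\delta a_{\delta'}$ is already decided at stage $\Delta(\delta,\delta')$. A model whose generators approach one another too quickly then cannot be isomorphic to a slower one.

Several ingredients have earlier sources. Pseudo-closure, pseudo-minimality, and the coding of a stationary set by elements that ``catch'' come from \cite{bls16, bls25}. Our Section \ref{tightsec} is a forcing-free version of that coding for an arbitrary closure, and tightness is modeled on the domination of \cite{bls25}. Duplicating one generator at a time is the method of Baldwin and Laskowski \cite{bala}. The division into cases according to whether $2^{\aleph_0}=2^{\aleph_1}$ follows \cite{lash}. Distinguishing structures by comparing splitting levels is familiar from Todorcevic's work on trees \cite{todorcevic}.

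The paper is organized as follows. Section \ref{prelim} fixes notation and recalls the morass. Section \ref{tightsec} derives tightness from few models. Section \ref{runsec} contains the construction just described, and Section \ref{speedsec} uses it to produce many models. Section \ref{conclusion} proves Theorems \ref{main} and \ref{ramsey}. Section \ref{further} describes what remains.

\section{Preliminaries}\label{prelim}

Throughout, $T$ is a complete theory in a countable language with an uncountable atomic model, and $K$ is its class of atomic models. Under elementary substructure, $K$ is an AEC. Let $\MM$ be the countable atomic model. It is unique and homogeneous, and every countable atomic set is contained in a copy of it. Unless we say otherwise, tuples are finite and come from $\MM$. We identify a tuple with its range when convenient, write unions by juxtaposition, and write $a\equiv_s a'$ for $\tp(a/s)=\tp(a'/s)$.

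A model of size $\aleph_1$ has only $\aleph_1$ finite tuples. Therefore, to show that $K$ has $2^{\aleph_1}$ models of size $\aleph_1$, it is enough to find that many which are pairwise nonisomorphic over a fixed finite tuple.

\begin{defin}\label{stabledef}
For countable $M\in K$, let $S_{at}(M)$ be the set of types $\tp(a/M)$ of finite tuples $a$ from atomic elementary extensions of $M$.
\begin{enumerate}
\item $K$ is \emph{$\omega$-stable} iff $S_{at}(M)$ is countable.
\item $K$ is \emph{stable} iff, for each formula $\phi(x,y)$, the members of $S_{at}(M)$ in the variables $x$ have only countably many restrictions to $\phi$.
\end{enumerate}
\end{defin}

\begin{example}\label{torsors}
Let $\langle Y_n:n<\omega\rangle$ be subsets of a countable set $D$ all of whose Boolean combinations are infinite. Form a many-sorted structure from $D$, the sorts $T_n=\{Y\subseteq D: Y\triangle Y_n\text{ is finite}\}$, and membership. It is atomic. A new element of $D$ may lie on either side of each $Y_n$, so its class is not $\omega$-stable. Once $Y_0,\dots,Y_n$ are named, a tuple from $D\cup T_0\cup\dots\cup T_n$ is interalgebraic with a finite subset of $D$. It follows that the class is stable and ranked. Pseudo-closures of finite sets are finite, so it is also pcl-small.
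\end{example}

We use the following object, whose existence is a theorem of ZFC.

\begin{fact}[Velleman \cite{vel1, vel2}]\label{morass}
There are positive integers $\theta_k$ for $k<\omega$, with $\theta_0=1$, and sets $\F_{kl}$ of increasing maps $\theta_k\to\theta_l$ for $k<l\le\omega$, where $\theta_\omega=\omega_1$, such that:
\begin{enumerate}
\item $\F_{k,k+1}=\{\id,\rho_k\}$, where for some $\sigma_k<\theta_k$ the map $\rho_k$ is the identity on $\sigma_k$, $\rho_k(\sigma_k+i)=\theta_k+i$, and $\theta_{k+1}=2\theta_k-\sigma_k$;
\item $\F_{km}=\{f\circ g: f\in\F_{lm},\ g\in\F_{kl}\}$ for $k<l<m\le\omega$;
\item any two members of $\bigcup_k\F_{k\omega}$ factor, in the sense of (2), through a common third;
\item the ranges of the members of $\F_{kl}$ cover $\theta_l$; and
\item if $f,f'\in\F_{kl}$ and $f(i)=f'(i')$, then $i=i'$ and $f\rest i=f'\rest i$.
\end{enumerate}
\end{fact}

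Put $\F_{kk}=\{\id\}$. For $\alpha<\omega_1$, let $\pi_k(\alpha)$ be the unique $i$ such that $f(i)=\alpha$ for some $f\in\F_{k\omega}$. If $f\in\F_{k\omega}$ and $l\ge k$, then $\pi_l f\in\F_{kl}$, and $\pi_{l+1}f=h\circ\pi_lf$ for some $h\in\{\id,\rho_l\}$. For $\alpha\ne\beta$, set
$$\Delta(\alpha,\beta)=\min\{k:\pi_k(\alpha)\ne\pi_k(\beta)\}.$$
The positions of $\alpha$ and $\beta$ differ at all later stages as well. If $\Delta(\alpha,\beta)=l+1$, then their positions at that stage are $t$ and $\rho_l(t)$, in some order, where $t=\pi_l(\alpha)\ge\sigma_l$.

\begin{defin}
A \emph{diagram of height $k$} consists of a tuple, called the \emph{root}, and tuples $d_i$ for $i<\theta_k$. Let $X$ and $Y$ be diagrams of heights $k$ and $l$. A map $g\in\F_{kl}$ \emph{embeds} $X$ in $Y$ iff we get an elementary map by sending the root of $X$ to an initial segment of the root of $Y$, and the $i$th tuple of $X$ to an initial segment of the $g(i)$th tuple of $Y$. We write $Y[g]$ for the image.
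\end{defin}

Suppose that to each $f\in\F_{k\omega}$, for $k<\omega$, we assign a diagram $X_f$ of height $k$. Suppose also that, for all $f\in\F_{k+1,\omega}$:
\begin{itemize}
\item[(L1)] each $h\in\F_{k,k+1}$ embeds $X_{f\circ h}$ in $X_f$; and
\item[(L2)] if one of the first $k$ formulas, with parameters from $X_f[\id]\cup X_f[\rho_k]$, has a solution, then it has one among the entries of $X_f$.
\end{itemize}
By (L1) and Fact \ref{morass}(3), the types of the $X_f$ form a directed system. Realizing their union gives a countable root and countable sequences $d_\alpha$ for $\alpha<\omega_1$, in which each $f$ embeds $X_f$. The set $N$ of all their entries is atomic. By (L2) and the Tarski--Vaught test, it is a model. We call $N$ the \emph{limit} and write $N[f]$ for the image of $X_f$. Let $N_\delta$ be the set of entries of the root and of the $d_\alpha$ with $\alpha<\delta$. These sets form a continuous chain of countable sets with union $N$. We identify the roots of the diagrams with their images in $N$.

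\section{Closures and tightness}\label{tightsec}

Pseudo-closure only detects types of low rank. To reach all types, we will need a whole sequence of operators that behave like it.

\begin{defin}
A \emph{closure} assigns to each finite $A\subseteq\MM$ a set $\cl(A)\subseteq\MM$ so that:
\begin{enumerate}
\item $\cl$ commutes with the automorphisms of $\MM$;
\item $A\subseteq\cl(A)$, and $B\subseteq\cl(A)$ implies $\cl(B)\subseteq\cl(A)$; and
\item if $b\notin\cl(A)$, then every tuple $z$ has a conjugate $z'\equiv_Az$ with $b\notin\cl(Az')$.
\end{enumerate}
\end{defin}

By (1), whether $b\in\cl(A)$ depends only on the type of $bA$, so $\cl$ makes sense in every model in $K$. The closure of an infinite set is the union of the closures of its finite subsets. Fix a closure until the end of Section \ref{speedsec}.

The \emph{anchor} of a nonempty tuple is its first entry. If $a$ has anchor $b\notin\cl(r)$, a \emph{refinement} of $r$ for $a$ is a finite $s\supseteq r$ with $b\notin\cl(s)$. A \emph{chain over $r$} is a finite sequence of tuples, called \emph{blocks}, such that the anchor of each block is outside the closure of $r$ and the earlier blocks.

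\begin{lemma}\label{chain}
If $a_0,\dots,a_{n-1}$ is a chain over $r$, then every tuple $z$ has a conjugate $z'\equiv_rz$ such that it is a chain over $rz'$.
\end{lemma}

\prf At step $j$, use (3) to conjugate $z$ over $ra_{<j}$ so that the anchor of $a_j$ is outside $\cl(ra_{<j}z)$. This preserves what was achieved at earlier steps. \eop

\begin{defin}
Let $D$ be the set of realizations of $\tp(b/r_0)$, where $b\notin\cl(r_0)$.
\begin{enumerate}
\item $D$ is \emph{minimal} iff, for all finite $s\supseteq r_0$, all $d\in D$, and all $e\in\cl(sd)\setminus\cl(s)$, we have $d\in\cl(se)$.
\item Suppose $D$ is minimal and $r\supseteq r_0$. A tuple $a$ with anchor $b\in D\setminus\cl(r)$ is \emph{tight over $r$} iff $D\cap\cl(sa)\subseteq\cl(sb)$ for every refinement $s$ of $r$.
\end{enumerate}
\end{defin}

If $D$ is minimal and $s\supseteq r_0$, then closure over $s$ is a pregeometry on $D$, and \emph{independence} will refer to this pregeometry. Minimality and tightness both pass to refinements.

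\begin{theorem}\label{tight}
Suppose $K$ has few models.
\begin{enumerate}
\item If $b\notin\cl(r)$, then $\tp(b/s)$ defines a minimal set for some refinement $s$ of $r$.
\item If $D$ is minimal over $r_0\subseteq r$ and $a$ has anchor $b\in D\setminus\cl(r)$, then $a$ is tight over some refinement of $r$.
\end{enumerate}
\end{theorem}

\prf We prove both parts at once. In (1), set $a=b$ and let $\phi(x)$ be $x=x$. In (2), let $\phi$ define $D$. If the conclusion fails, then:
\begin{itemize}
\item[$(*)$] for every refinement $s$ of $r$, there are a finite $s'\supseteq s$ and $e\models\phi$ with $e\in\cl(s'a)\setminus\cl(s')$ and $b\notin\cl(s'e)$.
\end{itemize}
In case (2), this uses exchange: if $e\in D\setminus\cl(s'b)$ and $b\notin\cl(s')$, then $b\notin\cl(s'e)$.

Let $r\subseteq A\subseteq N\in K$, and let $x$ be a tuple from $N$.
\begin{itemize}
\item $x$ \emph{catches in $A$} iff, for each finite $s\subseteq A$, there are a finite $s'\supseteq s$ and $e\models\phi$, both in $A$, with $e\in\cl(s'x)\setminus\cl(s')$.
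\item $x$ is \emph{thin over $A$} iff there are no $e_1,e_2\models\phi$ in $N\cap\cl(Ax)$ with $e_2\notin\cl(A)$ and $e_1\notin\cl(Ae_2)$.
\end{itemize}
For each $S\subseteq\omega_1$, we will build a limit $N=N^S$ of size $\aleph_1$ such that
$$\delta\in S\iff\text{some tuple catches in $N_\delta$ and is thin over $N_\delta$.}$$
An isomorphism over $r$ between two such models matches the sets $N_\delta$ on a club, so the corresponding subsets of $\omega_1$ agree on a club. This gives $2^{\aleph_1}$ models, a contradiction.

\medskip\noindent\textbf{Trees.} A \emph{tree of height $k$} attaches a root to the empty sequence and a nonempty finite list of blocks to each nonempty $\nu\in2^{\le\theta_k}$. We require that the blocks along each branch form a chain over the root. A branch $\chi\in2^{\theta_k}$ is read as a diagram: its $i$th tuple lists the entries of the blocks at $\chi\rest(i+1)$, in the order in which they were added. The \emph{part below $i$} consists of the root and the tuples of index less than $i$. To \emph{append below $i$} is to add entries to the last block at $\chi\rest i$, or to the root if $i=0$.

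Suppose we enlarge one branch, by adding entries and blocks, and it remains a chain. Then we can repair the rest of the tree without changing the type of the old entries of any branch. Go through the nodes $\nu$ off the branch in order of length. By Lemma \ref{chain}, some automorphism fixing the old entries below $\nu$ moves the blocks at $\nu$ to a chain over all entries, old and new, below $\nu$. Apply it to $\nu$ and everything above $\nu$.

The tree of height $0$ has root $r$ and the single block $a$ at both other nodes. Given the tree of height $k$, attach above each branch $\chi$ a copy of the part of the tree lying strictly above $\chi\rest\sigma_k$. The copy is taken over the part of $\chi$ below $\sigma_k$, and it is repaired as above so that all branches are chains. Now each $h\in\{\id,\rho_k\}$ embeds the old branch $\chi\circ h$ in the new branch $\chi$. Call the entries present at this moment \emph{old}. For each new branch $\chi$ and each $i<\theta_{k+1}$, perform the following finitely many tasks one after another, repairing the tree after each.
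\begin{itemize}
\item[(a)] Add to the last block of $\chi$ the solutions required by (L2).
\item[(b)] Suppose $\chi(i)=1$. This node has a single block, which begins with a copy $a_i$ of $a$ with anchor $b_i$. Apply $(*)$ to $a_i$ and the part below $i$, and append the resulting $s'e$ below $i$. By Lemma \ref{chain}, we can choose $s'e$ so that the branch remains a chain.
\item[(c)] Suppose $\chi(i)=1$ and $e$ is an old entry of $\chi$. Let $s$ be the current part below $i$. If $e\in\cl(sa_i)$ and $b_i\notin\cl(se)$, append $e$ below $i$. The later anchors are unaffected because $e\in\cl(sa_i)$.
\item[(d)] Suppose $\chi(i)=0$ and $x$ is a tuple of at most $k$ old entries of $\chi$. Do the following twice, whenever it is possible while keeping the branch a chain: choose $s'$ and $e\models\phi$ with $e\in\cl(s'x)$, append $s'$ below $i$, and insert $e$ as a new \emph{first} block at $\chi\rest(i+1)$.
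\end{itemize}
This defines the tree of height $k+1$.

For $f\in\F_{k\omega}$, let $X_f$ be the branch $1_S\circ f$ of the tree of height $k$, where $1_S$ is the characteristic function of $S$. Let $N$ be the limit. The blocks of $N$ are linearly ordered, and each anchor is outside the closure of the root and all earlier blocks. In particular, $N$ has size $\aleph_1$.

\medskip\noindent\textbf{The case $\delta\in S$.} Let $a_\delta$ be the copy of $a$ at $\delta$, with anchor $b_\delta$. It catches in $N_\delta$ by (b). By (c), each $e\in N\cap\cl(N_\delta a_\delta)$ satisfies $e\in N_\delta$ or $b_\delta\in\cl(N_\delta e)$. Let $e_1,e_2\models\phi$ be two such elements with $e_2\notin\cl(N_\delta)$. Then $e_1\in\cl(N_\delta b_\delta)$; this is trivial in case (1) and follows from exchange in case (2). Since $b_\delta\in\cl(N_\delta e_2)$, we get $e_1\in\cl(N_\delta e_2)$. So $a_\delta$ is thin over $N_\delta$.

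\medskip\noindent\textbf{The case $\delta\notin S$.} Suppose $x$ catches in $N_\delta$. Choose a large $k$ and $f\in\F_{k+1,\omega}$ such that $\delta=f(i)$ and $x$ is the image of a tuple of at most $k$ old entries. Consider either attempt at task (d) for this tuple. The branch at that moment maps elementarily into $N$, and its part below $i$ maps to some finite $s\subseteq N_\delta$. Take $s'\supseteq s$ and $e$ in $N_\delta$ as in the definition of catching. We have $e\notin\cl(s')$, and every anchor at or above $\delta$ is outside the closure of $N_\delta$ and the earlier blocks. So the type of $s'e$ over the branch shows that the task was possible.

Both attempts therefore succeeded. They produced anchors $e_1,e_2\in\cl(N_\delta x)$ at $\delta$ that satisfy $\phi$, and the block of $e_2$ comes before that of $e_1$. Hence $e_2\notin\cl(N_\delta)$ and $e_1\notin\cl(N_\delta e_2)$, so $x$ is not thin. \eop

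For the rest of this section, fix a minimal set $D$ over $r_0$.

\begin{defin}
A \emph{tower over $r\supseteq r_0$} is a sequence $a_0,\dots,a_{n-1}$ whose anchors are distinct and independent over $r$, and in which each $a_j$ is tight over some subset of $ra_{<j}$.
\end{defin}

A tower over $r$ is also a tower over any finite $s\supseteq r$ over which its anchors are independent.

\begin{lemma}\label{tower}
Let $\bar a$ be a tower over $s$ with set of anchors $B$. Then $D\cap\cl(s\bar a)\subseteq\cl(sB)$. In particular, $\bar a$ is a chain over $s$.
\end{lemma}

\prf We argue by induction on the length. Write $\bar a=\bar a'a$, and let $b$ be the anchor of $a$. The induction hypothesis over $s$ gives $b\notin\cl(s\bar a')$. Tightness then gives $D\cap\cl(s\bar a)\subseteq\cl(s\bar a'b)$. Now apply the induction hypothesis to $\bar a'$ over $sb$. \eop

\begin{lemma}[Insertion]\label{insert}
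Let $\bar d$ and $\bar a$ be towers over $s$, where the entries of $\bar a$ are among those of $\bar d$. Suppose the anchors of $\bar a$ are independent over a finite $s^+\supseteq s$. Then the anchors of $\bar d$ are independent over some conjugate of $s^+$ over $s\bar a$.
\end{lemma}

\prf Let $B$ and $A$ be the sets of anchors of $\bar d$ and $\bar a$. By Lemma \ref{tower}, $A\subseteq\cl(sB)$. Choose $E\subseteq B$ so that $A\sqcup E$ is a basis of $D\cap\cl(sB)$ over $s$. For each $e\in E$, Lemma \ref{tower} applied to $\bar a$ over $s\cup(E\setminus\{e\})$ shows that $e\notin\cl(s\bar a\cup(E\setminus\{e\}))$. So $E$ is independent over $s\bar a$. By Lemma \ref{chain}, we may conjugate $s^+$ over $s\bar a$ so that $E$ is independent over $s^+\bar a$. Then $A\cup E$ is independent over $s^+$, lies in $\cl(s^+B)$, and has size $|B|$. Hence $B$ is independent over $s^+$. \eop

\section{Continuous amalgamation}\label{runsec}

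In this section and the next, $K$ has few models, $D$ is minimal over $r_0$, and $c$ is tight over $r$. If $c_1\equiv_rc$ and $R\supseteq r$, a \emph{twin of $c_1$ over $R$} is a tuple $c_2\equiv_Rc_1$ such that the anchors of $c_1$ and $c_2$ are distinct and independent over $R$. Twins exist whenever the anchor of $c_1$ is outside $\cl(R)$.

We describe a procedure that produces diagrams $X_l$ of height $l$, with roots $r_l$, and we call its outcome a \emph{run}. The diagram $X_0$ has root $r$ and the single tuple $c$. We will maintain the following:
\begin{itemize}
\item both members of $\F_{l,l+1}$ embed $X_l$ in $X_{l+1}$; and
\item each tuple $d_j$ of $X_l$ is tight over $r_ld_{<j}$.
\end{itemize}
In particular, $X_l$ is a tower over $r_l$, and each $d_j$ begins with a copy $c_j$ of $c$, whose anchor we call $b_j$.

Suppose $X=X_l$ is given. For $k\le l$ and $j<\theta_l$, choose $g\in\F_{kl}$ with $j\in\ran g$. Let $d^k_j$ be the initial segment of $d_j$ that belongs to $X[g]$, and set $U_k(j)=\ran g\cap(j+1)$. By Fact \ref{morass}(5), neither depends on $g$. Both increase with $k$, and $U_0(j)=\{j\}$. If $j'\in U_k(j)$, then $U_k(j')\subseteq U_k(j)$. Since $g$ embeds $X_k$, the tuple $d^k_j$ is tight over a subset of $r_l$ together with the $d^k_{j'}$ for $j'\in U_k(j)\setminus\{j\}$.

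Fix $t<\theta_l$. For $j\ne t$, let $k(j)\le l$ be largest with $t\notin U_{k(j)}(j)$, and put
$$H_t(X)=\langle d_j^{k(j)}:j\ne t\rangle.$$
This is the part of $X$ that does not involve $t$. We record three properties.
\begin{itemize}
\item[(H1)] $H_t(X)$ contains $d_j$ for each $j<t$, and it contains $c_j$ for each $j\ne t$.
\item[(H2)] If $g\in\F_{kl}$ and $t\notin\ran g$, then $X[g]\subseteq r_lH_t(X)$.
\item[(H3)] Each member of $H_t(X)$ is tight over a subset of $r_l$ and the earlier members.
\end{itemize}
For (H3), note that $j'\in U_{k(j)}(j)$ implies $k(j')\ge k(j)$. The same notation applies to any conjugate of $X$ over $r_l$.

\medskip\noindent\textbf{Amalgamation.} We build a second copy $X'$ of $X$, beginning with $X'=X$. There is one step for each $t=\theta_l-1,\dots,\sigma_l$, taken in \emph{decreasing} order. Before, between, and after these steps, we may enlarge the root by any finite set, provided that all anchors produced so far remain independent over it.

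When step $t$ begins, the following will hold. The diagram $X'$ is a conjugate of $X$ over $r_l$, and it agrees with $X$ at all indices $j\le t$. The anchors $b_j$ of $X$, together with the anchors $b'_j$ of $X'$ for $j>t$, are distinct and independent over the current root $s$. Set
$$R=s\cup H_t(X)\cup H_t(X').$$
List $H_t(X)$, followed by the members of $H_t(X')$ of index greater than $t$. By (H1) and (H3), this is a tower over $s$ that exhausts $R$ apart from $s$. Its anchors are all the current anchors except $b_t$. So Lemma \ref{tower} gives $b_t\notin\cl(R)$.

Choose any twin $c'_t$ of $c_t$ over $R$. Take an automorphism $\tau$ that fixes $R$ and sends $c_t$ to $c_t'$, and replace $X'$ by $\tau(X')$. By (H1), this changes neither the tuples of index less than $t$ nor the $c'_j$ with $j>t$. All the other anchors lie in $R$, so independence is preserved. We call $(c_t,c_t')$ a \emph{twin pair of stage $l+1$}.

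After the last step, $X'$ agrees with $X$ below $\sigma_l$. Place the tuples of $X$ along $\id$ and those of $X'$ along $\rho_l$. The result is a tower over the current root, which we call the \emph{amalgam of stage $l+1$}.

\medskip\noindent\textbf{Completion.} Add the solutions required by (L2) to the last tuple of the amalgam. By Lemma \ref{tower}, we still have a chain. Now go through the indices $j$ from the top down. Theorem \ref{tight}(2) gives a refinement of the part below $j$ over which the $j$th tuple is tight. By Lemma \ref{chain}, we may conjugate it over the root and the tuples of index at most $j$ so that it can be appended below $j$ with the result still a chain. Later steps only refine the base of the $j$th tuple, so its tightness persists. This defines $X_{l+1}$.

\begin{lemma}\label{continuity}
If $g,g'\in\F_{kl}$ and $\ran g\cap\ran g'\subseteq\sigma_l$, then
$$(X_{l+1}[g],\,X_{l+1}[\rho_l\circ g'])\equiv_{r_l}(X_l[g],\,X_l[g']).$$
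\end{lemma}

\prf We check that step $t$ does not change the type of $(X[g],X'[g'])$ over $r_l$. Since $t\ge\sigma_l$, it is missing from at least one of the two ranges. By (H2), $\tau$ therefore fixes $X[g]$ or $X'[g']$ pointwise, and either is enough. \eop

Let $N$ be the limit of a run, where $X_f=X_k$ for every $f\in\F_{k\omega}$. Let $c_\delta$ be the copy of $c$ at $\delta$. Its anchor is outside $\cl(N_\delta)$, so $N$ has size $\aleph_1$. The next result is the reason for the construction. Note that the stage $l$ in it depends only on the \emph{lowest} points at which $f$ and $f'$ differ.

\begin{prop}\label{settle}
Let $f,f'\in\F_{k\omega}$, with $f\rest i=f'\rest i$ and $f(i)\ne f'(i)$. Set $l=\Delta(f(i),f'(i))$. Then $l>k$ and
$$(N[f],N[f'])\equiv_{r_l}(X_l[\pi_lf],X_l[\pi_lf']).$$
\end{prop}

\prf We have $l>k$ because $\pi_k(f(i))=i=\pi_k(f'(i))$. For $m\ge l$, put $g_m=\pi_mf$ and $g'_m=\pi_mf'$. These maps agree below $i$ and differ at $i$. By Fact \ref{morass}(5), their ranges meet exactly in the first $i$ values.

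Write $g_{m+1}=h\circ g_m$ and $g'_{m+1}=h'\circ g'_m$ with $h,h'\in\{\id,\rho_m\}$. We claim that
$$(X_{m+1}[g_{m+1}],X_{m+1}[g'_{m+1}])\equiv_{r_m}(X_m[g_m],X_m[g'_m]).$$
If $h=h'$, this holds because $h$ is an embedding. Otherwise $\id$ and $\rho_m$ agree on the common values of $g_m$ and $g'_m$. Those values are then below $\sigma_m$, and Lemma \ref{continuity} applies.

Finally, for large $m$, both $f$ and $f'$ factor through a single member of $\F_{m\omega}$. That member sends $(X_m[g_m],X_m[g_m'])$ elementarily to $(N[f],N[f'])$. \eop

\begin{cor}\label{compare}
Let $N$ be the limit of a run.
\begin{enumerate}
\item If $\delta\ne\delta'$ and $l=\Delta(\delta,\delta')$, then $c_\delta$ and $c_{\delta'}$, in some order, have the same type over $r_l$ as a twin pair of stage $l$.
\item Let $\langle a_\delta:\delta<\omega_1\rangle$ be any tuples from $N$, and let $\gamma<\omega_1$ and $k_0<\omega$. There are $\delta'>\delta>\gamma$, with $l=\Delta(\delta,\delta')>k_0$, such that $(a_\delta,a_{\delta'})$ has the same type over $r_l$ as a pair of tuples from the amalgam of stage $l$.
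\end{enumerate}
\end{cor}

\prf Part (1) is Proposition \ref{settle} with $k=i=0$. For (2), choose for each limit $\delta>\gamma$ some $k\ge k_0$, some $f_\delta\in\F_{k\omega}$, and some $i$ with $f_\delta(i)=\delta$ and $a_\delta\subseteq N[f_\delta]$. The values of $f_\delta\rest i$ are below $\delta$. By Fodor's lemma, there is a stationary set on which $k$, $i$, $f_\delta\rest i$, and the places of $a_\delta$ within $N[f_\delta]$ are all constant. Apply Proposition \ref{settle} to two members of this set. \eop

\section{Many models from different speeds}\label{speedsec}

\begin{defin}
Let $a$ have anchor outside $\cl(s)$, and let $\Phi$ be a set of formulas. We say that $a$ is \emph{$\Phi$-stationary over $s$} iff, for every finite $s'\supseteq s$, all realizations of $\tp(a/s)$ with anchor outside $\cl(s')$ have the same $\Phi$-type over $s'$. We omit $\Phi$ when it is the set of all formulas.
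\end{defin}

This property also passes to refinements.

\begin{lemma}\label{local}
Suppose the members of $S_{at}(M)$, for countable $M$, have only countably many restrictions to $\Phi$. If $a$ has anchor outside $\cl(s)$, then $a$ is $\Phi$-stationary over some refinement of $s$.
\end{lemma}

\prf Suppose not. We build a binary tree of extensions of $\tp(a/s)$. At each moment, we have finitely many types over a common finite set, and each puts its anchor outside the closure of that set. Any one of them can be split into two extensions of the same kind that disagree on $\Phi$. By clause (3) in the definition of a closure, the others can be extended to the larger set. For the same reason, we can add witnesses to the common set, so that the union of these sets is a model $M$. Each branch then gives a member of $S_{at}(M)$, and distinct branches disagree on $\Phi$. \eop

Both of the following proofs build diagrams $X_\nu$ of height $k$ for $\nu\in2^k$, so that each $\eta\in2^\omega$ determines a run with limit $N^\eta$. The diagrams of height $k+1$ are built one at a time, in the lexicographic order of their indices, each from its predecessor of height $k$. Thus, if $\eta<_{\rm lex}\eta'$ and $l$ is large, then $X_{\eta\rest l}$ is already known when we begin to build $X_{\eta'\rest l}$.

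\begin{theorem}\label{speed}
Suppose $K$ is stable and $c$ is not stationary over any refinement of $r$. Then $K$ has $2^{\aleph_0}$ models of size $\aleph_1$ that are pairwise nonisomorphic over $r$.
\end{theorem}

\prf List the formulas $\phi(x,y)$ with $\ell(x)=\ell(c)$ as $\phi_0,\phi_1,\dots$. For a diagram $X$, choose $n(X)$ so that any two tuples of $\ell(c)$ entries of $X$ that have different types over its root already disagree, over the root, on some $\phi_n$ with $n\le n(X)$.

Call two realizations of $\tp(c/r)$ \emph{separable over $s\supseteq r$} iff there is a finite $s^+\supseteq s$ over which their anchors are distinct and independent and their types differ. Suppose two such tuples lie in a tower over the current root and are separable over that root. By Lemma \ref{insert}, we can enlarge the root so that they have different types over it while all the anchors of the tower stay independent. We call this \emph{separating} them.

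To build $X_\nu$, let $n_\nu$ be at least $n(X_{\nu'})$ for every earlier $\nu'$ of the same length. Make the following choices during the amalgamation.
\begin{itemize}
\item[(i)] Before the first step, enlarge the root so that each $c_j$ is $\phi_n$-stationary over it for all $n\le n_\nu$. This is possible by Lemmas \ref{local} and \ref{insert}.
\item[(ii)] At step $t$, the tuple $c_t$ is not stationary over $R$. So some finite $s^+\supseteq R$ distinguishes two realizations of $\tp(c_t/R)$ whose anchors are outside $\cl(s^+)$. Conjugate the second over $s^+$ to make the anchors independent over $s^+$. Then conjugate everything over $R$ to make the first equal to $c_t$. Take the second as $c'_t$, and separate this pair immediately. Here Lemma \ref{insert} is applied to the tower consisting of $X$ and the twins chosen so far.
\item[(iii)] After the last step, go through all pairs of realizations of $\tp(c/r)$ made of entries of the amalgam. Separate each pair that is separable over the root at the moment it is considered.
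\end{itemize}

Let $\eta<_{\rm lex}\eta'$, and suppose that $F:N^{\eta'}\to N^\eta$ is an isomorphism over $r$. Choose $\gamma$ with $F(N^{\eta'}_\gamma)=N^\eta_\gamma$. Let $c_\delta$ be the copies of $c$ in $N^{\eta'}$, and put $a_\delta=F(c_\delta)$. Apply Corollary \ref{compare}(2) in $N^\eta$ to obtain $\delta'>\delta>\gamma$ such that $l=\Delta(\delta,\delta')$ satisfies $\eta\rest l\ne\eta'\rest l$.

The anchors of $c_\delta$ and $c_{\delta'}$ are independent over $N^{\eta'}_\gamma$. By Corollary \ref{compare}(1) and (ii), these tuples have different types over $N^{\eta'}_\gamma$. On the other hand, they have the same type over the root chosen in (i) at stage $l$, and they are $\phi_n$-stationary over it. So they have the same $\phi_n$-type over $N^{\eta'}_\gamma$ for each $n\le n_{\eta'\rest l}$. Applying $F$, we see that all three statements hold for $a_\delta$ and $a_{\delta'}$ over $N^\eta_\gamma$.

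Let $r_l$ be the root of $X_{\eta\rest l}$. The first two statements show that $a_\delta$ and $a_{\delta'}$ are separable over $r_l$. By our choice of $\delta$ and $\delta'$, they have the same type over $r_l$ as a pair from the amalgam of stage $l$. That pair was therefore separated in (iii). Hence $a_\delta$ and $a_{\delta'}$ disagree over $r_l$ on some $\phi_n$ with $n\le n(X_{\eta\rest l})\le n_{\eta'\rest l}$. This contradicts the third statement. \eop

For a refinement $s$ of $r$, let $Q(s)$ be the set of types $\tp(cc'/r)$, where $c'$ is a twin of $c$ over $s$. This set is nonempty, and it shrinks as $s$ grows. The next theorem does not use stability.

\begin{theorem}\label{colors}
Suppose $Q(s)$ is infinite for every refinement $s$ of $r$. Then $K$ has $2^{\aleph_0}$ models of size $\aleph_1$ that are pairwise nonisomorphic over $r$.
\end{theorem}

\prf When building $X_\nu$, choose each twin $c'_t$ so that neither $\tp(c_tc'_t/r)$ nor $\tp(c'_tc_t/r)$ is realized by entries of an earlier $X_{\nu'}$ of the same height. Only finitely many types are excluded, so this is possible.

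Suppose $F:N^{\eta'}\to N^\eta$ is an isomorphism over $r$ with $\eta<_{\rm lex}\eta'$. Corollary \ref{compare}(2) gives $\delta\ne\delta'$ such that $l=\Delta(\delta,\delta')$ is large and the type of $F(c_\delta)F(c_{\delta'})$ over $r$ is realized in $X_{\eta\rest l}$. By Corollary \ref{compare}(1), this is, up to order, the type of a twin pair of $X_{\eta'\rest l}$. That contradicts the choice of twins. \eop

\section{Conclusion}\label{conclusion}

It remains to pass from stationarity of tight types to a count of \emph{all} types. We do so by declaring each stationary minimal set to be small and then starting again with a larger closure. This is an analogue of the analysis of types by regular types in superstable theories.

Let $\Sigma$ be a set of complete types $\tp(es)$, where $e$ is an element and $s$ is a tuple. Call $M\prec M'$ \emph{$\Sigma$-closed in $M'$} iff $e\in M$ whenever $e\in M'$, $s\subseteq M$, and $\tp(es)\in\Sigma$. Let $\cl_\Sigma(A)$ be the intersection of all $\Sigma$-closed $M\prec\MM$ that contain $A$. This is a closure. For clause (3), realize $\tp(z/A)$ in a $\Sigma$-closed model that contains $A$ and omits $b$. The closure $\cl_\emptyset$ is the pseudo-closure of \cite{bls16}.

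\medskip\noindent\textbf{Proof of Theorem \ref{main}:} Suppose $K$ is stable and has few models. By Theorem \ref{shelah}, we may assume that $2^{\aleph_0}=2^{\aleph_1}$. Theorems \ref{tight} and \ref{speed} then give the following for every closure.
\begin{itemize}
\item[$(**)$] If $D$ is minimal over $r_0\subseteq s$ and $a$ has anchor in $D\setminus\cl(s)$, then $a$ is stationary over some refinement of $s$.
\end{itemize}

Define a continuous increasing sequence of sets $\Sigma_\xi$, beginning with $\Sigma_0=\emptyset$, and write $\cl_\xi$ for $\cl_{\Sigma_\xi}$. Suppose $\cl_\xi(\emptyset)\ne\MM$. By Theorem \ref{tight}(1) and $(**)$, there are $b_\xi$ and $s_\xi$ such that, with respect to $\cl_\xi$, the type $\tp(b_\xi/s_\xi)$ defines a minimal set and $b_\xi$ is stationary over $s_\xi$. Add $\tp(b_\xi s_\xi)$ to form $\Sigma_{\xi+1}$. This type is new, since $b_\xi\notin\cl_\xi(s_\xi)$. There are only countably many types, so the process stops at a countable stage. At that stage, no proper elementary submodel of $\MM$ is closed.

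\medskip\noindent\textbf{Claim:} Let $M\prec M'$ be distinct countable models in $K$. There are $\xi$, an element $b\in M'\setminus\cl_\xi(M)$, and a model $M_1$ with $Mb\subseteq M_1\prec M'$, such that every finite subset of $M_1$ is contained in $sa$ for some finite $s\subseteq M$ and some $a\subseteq M_1$ that has anchor $b$ and is $\cl_\xi$-stationary over $s$.

Identify $M'$ with $\MM$. The first stage at which $M$ fails to be closed is a successor $\xi+1$. So $\cl_\xi(M)=M$, and there are $s\subseteq M$ and $b\in M'\setminus M$ with $\tp(bs)=\tp(b_\xi s_\xi)$. Work with $\cl_\xi$. We build an increasing sequence of tuples with anchor $b$, each stationary over a finite subset of $M$. The first is $b$ itself.

Suppose $a$ is stationary over $s\subseteq M$, and let $y$ solve a given formula with parameters from $sa$. We may enlarge $s$ inside $M$ first, so any parameters from $M$ are allowed. By $(**)$, the tuple $ay$ is stationary over some refinement $s'$ of $s$. Choose $s''\subseteq M$ with $s''\equiv_ss'$. Since $b\notin\cl_\xi(s'')$ and $a$ is stationary over $s$, we have $as''\equiv_sas'$. Choose $y''\in M'$ with $ay''s''\equiv_says'$. Then $y''$ solves the formula, and $ay''$ is stationary over $s''$. By bookkeeping, the union of $M$ with these tuples is an elementary submodel $M_1$. \hfill$\dag_{\rm Claim}$

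\medskip
Now fix a countable $M\in K$ and a tuple $x$ in a countable atomic $M'\succ M$. Iterating the claim, we write $M'$ as the last term of a continuous chain $\langle M_\alpha:\alpha\le\beta\rangle$, where $\beta<\omega_1$ and $M_0=M$. We show that there are a finite $s\subseteq M$, tuples $a_1,\dots,a_n$, and ordinals $\xi_1,\dots,\xi_n$ such that:
\begin{itemize}
\item $x\subseteq sa_1\dots a_n$;
\item $a_j$ is $\cl_{\xi_j}$-stationary over $sa_{<j}$; and
\item the anchor of $a_j$ is outside $\cl_{\xi_j}(Ma_{<j})$.
\end{itemize}
We use induction on the least $\alpha$ with $x\subseteq M_\alpha$, and we also require that the $a_j$ lie in $M_\alpha$. The case $\alpha=0$ is trivial. Otherwise $\alpha=\alpha'+1$, and $x\subseteq s'a$ as in the claim, with $s'\subseteq M_{\alpha'}$. Apply the induction hypothesis to $s'$ and put $a$ at the end of the resulting sequence. The tuple $a$ is stationary over the enlarged base because its anchor is outside the relevant closure of $M_{\alpha'}$.

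By induction on $j$, stationarity shows that $\tp(a_1\dots a_j/M)$ is determined by $s$, the type $\tp(a_1\dots a_n/s)$, the lengths of the tuples, and the ordinals $\xi_1,\dots,\xi_n$. These data, together with the places of the entries of $x$, determine $\tp(x/M)$. There are only countably many possibilities, so $S_{at}(M)$ is countable. \eop

\noindent\textbf{Proof of Theorem \ref{ramsey}:} Use the closure $\cl_\emptyset$. Since $K$ has an uncountable model, $\MM$ has a proper elementary submodel, and so $\cl_\emptyset(\emptyset)\ne\MM$. By Theorem \ref{tight}(1), there is a minimal set $D$, defined over some $r$. Any single element $c\in D$ is tight over $r$.

Some $Q(s)$ is finite. If $2^{\aleph_0}=2^{\aleph_1}$, this follows from Theorem \ref{colors}. Otherwise, $K$ is $\omega$-stable by Theorem \ref{shelah}. Then $c$ is stationary over some refinement $s$ by Lemma \ref{local}, and $Q(s)$ is a singleton.

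Choose $s$ so that $Q(s)$ is as small as possible, and fix $q\in Q(s)$. Then $q\in Q(s')$ for every refinement $s'$ of $s$. So there is a run, starting from $c$ over $s$, in which every twin pair realizes $q$. By Corollary \ref{compare}(1), any two of the elements $c_\delta$ in its limit realize $q$ in some order. \eop

An $\omega$-stable atomic class has amalgamation for countable models \cite{sh87a}, \cite[Chapter 19]{baldwin}. A stable first-order theory has only countably many $\phi$-types over a countable set for each $\phi$, so its atomic class is stable. This gives the following.

\begin{cor}
(ZFC) Let $T$ be a countable complete stable theory with an uncountable atomic model. Either $T$ has $2^{\aleph_1}$ atomic models of size $\aleph_1$, or its class of atomic models is $\omega$-stable and has amalgamation in $\aleph_0$.
\end{cor}

\section{Further work}\label{further}

To remove the weak continuum hypothesis from Theorem \ref{shelah} completely, it now suffices to answer one question about a single formula.

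\begin{question}
Suppose $K$ has an uncountable model, and some formula $\phi$ has uncountably many $\phi$-types among the members of $S_{at}(M)$ for countable $M$. Does ZFC prove that $K$ has $2^{\aleph_1}$ models of size $\aleph_1$?
\end{question}

A counterexample would have to satisfy Theorem \ref{tight} for every closure, and by Theorem \ref{colors} each of its tight tuples would have a refinement with only finitely many types of twins. Dense linear orders have both properties, and there the standard nonstructure proofs use Ehrenfeucht--Mostowski models, which a general atomic class need not have. Any positive answer must also use some feature of $L_{\omega_1,\omega}$ that $L(Q)$ lacks, in view of the example in \cite[\S6]{sh88}.

It would also be interesting to know whether Proposition \ref{settle} has a higher-dimensional form. Such a result might apply to the uses of $2^{\aleph_n}<2^{\aleph_{n+1}}$ in Shelah's proof that few models in every $\aleph_n$ implies excellence.

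\end{document}
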